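\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\NB}{\mathcal{B}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ad}{\operatorname{ad}}
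\newcommand{\id}{\mathrm{id}}
\newcommand{\al}{\alpha}
\newcommand{\vph}{\varphi}

\title{Braid groupoid actions on bosonic extensions of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jang, Lee and Oh constructed a braid group action on the quantum virtual Grothendieck ring, which is a bosonic extension of one half of a quantum group of finite type. Kashiwara, Kim, Oh and Park extended it to symmetrizable Kac--Moody types. We extend the construction to Nichols algebras of semisimple Yetter--Drinfeld modules over any Hopf algebra with bijective antipode. We show that a reflection lifts to the bosonic extension if and only if the corresponding adjoint action is nilpotent. Over an algebraically closed field, the lifts can be normalized to give an action of the braid groupoid. This action produces PBW decompositions and always distinguishes positive braids. It is faithful whenever the root system is finite, in particular for every finite-dimensional Nichols algebra of this kind.
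\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Lusztig's braid symmetries \cite{Lus} do not preserve the negative half of a quantum group. They have counterparts, however, which are automorphisms of an algebra built from infinitely many copies of that half. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra with Cartan matrix $(c_{i,j})_{i,j\in I}$, and put $q_{ij}=q^{-(\al_i,\al_j)}$. The \emph{bosonic extension} of type $\mathfrak g$ has generators $y_{i,m}$ $(i\in I,\ m\in\Z)$. They satisfy the quantum Serre relations for each fixed $m$ and, after rescaling,
\begin{equation}\label{eq:boson}
y_{i,m}\,y_{j,p}=q_{ij}^{(-1)^{m+p}}\,y_{j,p}\,y_{i,m}+\delta_{i,j}\,\delta_{p,m+1}\qquad(m<p).
\end{equation}
Hernandez and Leclerc \cite{HL} found this presentation for quantum Grothendieck rings of simply-laced type. Jang, Lee and Oh \cite{JLO} proved that it describes the localized quantum virtual Grothendieck ring in every finite type. Their main result \cite[Theorem D]{JLO}, announced for simply-laced types in \cite{KKOP21}, is that the braid group acts on this algebra by automorphisms of the form
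\begin{equation}\label{eq:JLO}
\TT_i(y_{i,m})=y_{i,m+1},\qquad \TT_i(y_{j,m})=\text{(scalar)}\cdot(\ad y_{i,m})^{-c_{i,j}}(y_{j,m})\quad(j\ne i).
\end{equation}

Kashiwara, Kim, Oh and Park then extended this action to all symmetrizable Kac--Moody algebras \cite{KKOP24b}. They also attached a subalgebra with a PBW basis to each positive braid, as Oh and Park \cite{OP} had done in finite type, and proved that the action is faithful in finite type \cite{KKOP25}. See \cite{Bi} for recent work on these subalgebras. The constructions of the action use a quantum group of Cartan type at generic $q$, through quiver Hecke algebras in \cite{JLO} and through Lusztig's symmetries in \cite{KKOP24b}.

Halves of quantum groups are the first examples of \emph{Nichols algebras}. Other examples come from quantum supergroups, from Borcherds algebras, from roots of unity, and from non-abelian groups. For Nichols algebras the Weyl group is replaced by a Weyl groupoid \cite{H06,AHS,HS20}. In this paper we construct the braid action in that generality.

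Let $\Y$ be the category of Yetter--Drinfeld modules over a Hopf algebra with bijective antipode, over a field $\bk$. Let $M=(M_i)_{i\in I}$ be a finite tuple of nonzero finite-dimensional objects. Write $M_{i,m}$ for the $m$-th dual of $M_i$, and put $V_m=\bigoplus_iM_{i,m}$. We define $\hA(M)$ to be the algebra generated by the Nichols algebras $\NB(V_m)$ $(m\in\Z)$, subject to the braided form of \eqref{eq:boson} (Definition~\ref{def:A}). For $J\subset I$ put $M_{J,m}=\bigoplus_{i\in J}M_{i,m}$. We call $M$ \emph{$J$-finite} if, for each $j\notin J$, there is a largest integer $a_j$ such that $(\ad M_{J,0})^{a_j}(M_{j,0})\ne0$ in $\NB(V_0)$.

\begin{thmx}[Theorem~\ref{thm:iff}]\label{thmA}
Let $J\subset I$, and assume that $M_j$ is simple for $j\notin J$. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $M$ is $J$-finite.
\item There are a tuple $M'$ and an isomorphism $\hA(M')\to\hA(M)$ of algebras in $\Y$ which maps $M'_{i,m}$ onto $M_{i,m+1}$ for $i\in J$, and maps $M'_{j,m}$ into $\NB(V_m)$ for $j\notin J$.
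\end{enumerate}
If they hold, the isomorphism can be chosen so that
\begin{equation}\label{eq:refl}
M'_{i,m}\longmapsto M_{i,m+1}\quad(i\in J),\qquad M'_{j,m}\longmapsto(\ad M_{J,m})^{a_j}(M_{j,m})\quad(j\notin J).
\end{equation}
\end{thmx}

For $J=\{i\}$, the tuple $M'$ in \eqref{eq:refl} is the reflection $R_i(M)$ of \cite{AHS}. Now suppose that all $M_i$ are simple and that every sequence of reflections with indices in a subset $S\subset I$ is defined. The main case is $S=I$, and smaller $S$ allows imaginary simple roots. The Weyl groupoid then determines a simplicial hyperplane arrangement in a convex cone. Its \emph{braid groupoid} $\Br$ has the chambers as objects. It is generated by the wall crossings $\sigma_i\colon C\to Cs_i$, subject to the braid relations (Section~\ref{ssec:groupoid}). Let $C_0$ be the base chamber.

\begin{thmx}[Theorem~\ref{thm:action}]\label{thmB}
Let $\bk$ be algebraically closed. There are tuples $M^C$, with $M^{C_0}=M$, and isomorphisms
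$$\TT_i\colon\hA(M^{Cs_i})\longrightarrow\hA(M^C)\qquad(i\in S)$$
of the form \eqref{eq:refl} with $J=\{i\}$, which satisfy all braid relations exactly. Thus $\Br$ acts on the algebras $\hA(M^C)$, and the pure braid group $\Br(C_0,C_0)$ acts on $\hA(M)$.
\end{thmx}

Over an arbitrary field, the braid relations hold up to automorphisms of the tuples (Theorem~\ref{thm:braid}). Write $\hA_{\le m}$ and $\hA_{\ge m}$ for the subalgebras generated by the $V_p$ with $p\le m$ and $p\ge m$, respectively.

\begin{thmx}[Proposition~\ref{prop:PBW} and Theorem~\ref{thm:faithful}]\label{thmC}
In the setting of Theorem~\ref{thmB}, let $b=\sigma_{i_1}\cdots\sigma_{i_r}$ and $b'$ be positive braids starting at $C_0$.
\begin{enumerate}[{\rm(1)}]
\item Let $E_t$ be the image under $\TT_{i_1}\cdots\TT_{i_{t-1}}$ of the generating module with index $(i_t,0)$. Then multiplication gives a bijection
$$\NB(E_r)\otimes\cdots\otimes\NB(E_1)\longrightarrow\hA_{\ge0}\cap\TT_b(\hA_{\le-1}).$$
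\item $b$ is a left divisor of $b'$ if and only if $\TT_b(\hA_{\le m})\subset\TT_{b'}(\hA_{\le m})$ for all $m$.
\item If there are finitely many chambers, then the action of $\Br$ is faithful.
\end{enumerate}
\end{thmx}

By \cite[Chapter 14]{HS20}, part (3) applies, with $S=I$, to every finite-dimensional Nichols algebra of a semisimple Yetter--Drinfeld module. For the braiding $q_{ij}=q^{-(\al_i,\al_j)}$, the isomorphisms above are those of \cite{JLO,KKOP24b} up to scalars (Example~\ref{ex:KM}). In that case those papers also give explicit scalars which do not depend on the chamber. We do not prove faithfulness on all of $\Br$ when there are infinitely many chambers, and we do not treat canonical bases.

We now describe the method. The defining relations of a Nichols algebra are unknown in general, so we cannot check them one by one. Instead we show that $\hA(M)$ is a simple algebra in $\Y$ and carries a distinguished linear form $\vph$. It follows that any generating family which satisfies the boson relations and is compatible with $\vph$ satisfies the Nichols relations automatically. We call such a family a \emph{frame}. Theorem~\ref{thmA} then reduces to a few applications of the braided Jacobi identity. The braid relations and Theorem~\ref{thmC} come from a partial order on frames. The obstruction to removing the scalars lies in the second cohomology of the arrangement complement, and we show that it vanishes by a computation in rank two.

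Several ingredients have earlier sources. Two adjacent levels of $\hA(M)$ form a braided version of Kashiwara's $q$-boson algebra \cite{K91}. Chains of alternately dual Hopf algebras were studied by Nill and Szlach\'anyi \cite{NS}. In Kac--Moody type, $\vph$ is the form used in \cite{KKOP24a,KKOP24b}. Reflections of Nichols algebras, including the simplicity of the top adjoint power, are due to \cite{H06,AHS}; see also \cite{Li}. The closest earlier analogue of Theorem~\ref{thmB} is Heckenberger's construction of Lusztig isomorphisms between Drinfeld doubles of diagonal type, with Coxeter relations up to scalars \cite{H10}. The order on frames is modelled on the order on silting objects \cite{AI} and on coideal subalgebras \cite{HS13}. The reduction of faithfulness to divisibility of positive braids is in the spirit of \cite{BT,KKOP25}.

The paper is organized as follows. Section~\ref{sec:A} introduces $\hA(M)$ and its frames, and Section~\ref{sec:refl} proves Theorem~\ref{thmA}. The braid relations for frames are established in Section~\ref{sec:braid} and normalized in Section~\ref{sec:action}. Section~\ref{sec:faithful} proves Theorem~\ref{thmC}, and Section~\ref{sec:ex} contains examples.

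\subsection*{Convention}
\begin{itemize}
\item Modules, submodules, algebras and their homomorphisms belong to $\Y$. The braiding is $c(x\otimes y)=x_{(-1)}\cdot y\otimes x_{(0)}$, and $c_s$ denotes $c$ acting on the tensor factors $s$ and $s+1$.
\item $\langle X\rangle$ is the subalgebra generated by $X$. Products and brackets of subspaces denote linear spans.
\item Reading all products and tensor products from right to left, and replacing each level $m$ by $-m$, turns a statement into its \emph{mirror}. Our definitions of $\hA(M)$, $\vph$ and frames are invariant under this operation. Hence the mirror of a proof is a proof of the mirror statement.
\end{itemize}

\section{Bosonic extensions of Nichols algebras}\label{sec:A}

In this section we define $\hA(M)$ and characterize the generating families which exhibit it as a bosonic extension.

\subsection{Brackets}
In an algebra with multiplication $\mu$, put $[x,y]=(\ad x)(y)=\mu(1-c)(x\otimes y)$. The bracket is a morphism in $\Y$, and it satisfies
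\begin{gather}
[x,yz]=[x,y]z+(x_{(-1)}\cdot y)[x_{(0)},z],\qquad [xy,z]=x[y,z]+[x,y_{(-1)}\cdot z]y_{(0)},\label{eq:Leibniz}\\
[[x,y],z]-[x,[y,z]]=[x,y_{(-1)}\cdot z]y_{(0)}-(x_{(-1)}\cdot y)[x_{(0)},z].\label{eq:Jacobi}
\end{gather}
The rules \eqref{eq:Leibniz} are immediate. Identity \eqref{eq:Jacobi} follows from the braid equation in the form
$$(1-c_1c_2)(1-c_1)-(1-c_2c_1)(1-c_2)=(1-c_1)c_2-(1-c_2)c_1.$$
Thus, for elements $x,y,z$ of submodules $X,Y,Z$,
\begin{align}
[X,Z]=0\ &\Longrightarrow\ [[x,y],z]=[x,[y,z]],\label{eq:J0}\\
[X,Z]\subset\bk\ &\Longrightarrow\ [[x,y],z]\equiv[x,[y,z]]\pmod Y.\label{eq:J1}
\end{align}

For a permutation $w$, let $c_w$ be the product of the $c_s$ along a reduced word of $w$. The Nichols algebra $\NB(V)$ is the quotient of the tensor algebra $T(V)$ by the kernels of the symmetrizers $\sum_wc_w$ on $V^{\otimes n}$. We use instead
$$\fs=\sum_wc_w^{-1}.$$
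It has the same kernel, because $c_{w_\circ}\fs=\sum_wc_w$ for the longest permutation $w_\circ$. Hence $\fs$ embeds $\NB(V)$ linearly in $T(V)$.

\subsection{The algebra $\hA(M)$}
Choose modules $M_{i,m}$, with $M_{i,0}=M_i$, and perfect pairings $e\colon M_{i,m}\otimes M_{i,m+1}\to\bk$ in $\Y$. They are unique up to unique isomorphism. Extend $e$ by zero to all other products $M_{i,m}\otimes M_{j,p}$.

\begin{definition}\label{def:A}
Let $\tA(M)$ be the quotient of $T(\bigoplus_mV_m)$ by the relations
$$[x,y]=e(x,y)\qquad(x\in V_m,\ y\in V_p,\ m<p).$$
The \emph{bosonic extension} $\hA(M)$ is the quotient of $\tA(M)$ by the ideal $\fI$ generated by the kernels $\fI_m$ of the maps $T(V_m)\to\NB(V_m)$.
\end{definition}

We grade both algebras by $\Z^I=\bigoplus_i\Z\al_i$, with $\deg M_{i,m}=(-1)^m\al_i$.

\begin{proposition}\label{prop:ordered}
Multiplication gives linear isomorphisms
$$\cdots\otimes T(V_1)\otimes T(V_0)\otimes\cdots\simeq\tA(M),\qquad \cdots\otimes\NB(V_1)\otimes\NB(V_0)\otimes\cdots\simeq\hA(M),$$
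where almost all tensor factors are $1$. For $z\in V_m^{\otimes n}$ with $n\ge1$, $x\in V_{m-1}$ and $y\in V_{m+1}$, we have
\begin{equation}\label{eq:der}
\fs([x,z])=(e\otimes\id)(x\otimes\fs(z)),\qquad \fs([z,y])=(\id\otimes e)(\fs(z)\otimes y).
\end{equation}
\end{proposition}

\begin{proof}
Apply the diamond lemma to the rules $x\otimes y\to(c+e)(x\otimes y)$ for $m<p$. The ambiguities are words $xyz$ in three strictly increasing levels, so $x$ and $z$ never pair. Naturality of $c$ gives
\begin{equation}\label{eq:nat}
(e\otimes\id)c_2c_1=\id\otimes e,\qquad(\id\otimes e)c_1c_2=e\otimes\id.
\end{equation}
Hence both reductions give $c_1c_2c_1(x\otimes y\otimes z)+e(x,y)z+e(y,z)x$. This proves the first isomorphism.

By \eqref{eq:Leibniz} and \eqref{eq:nat}, we have $[x,z]=(e\otimes\id)(x\otimes Dz)$ with $D=\sum_{s=0}^{n-1}c_1^{-1}\cdots c_s^{-1}$. Since $\fs=(\id\otimes\fs)D$, we obtain the first formula in \eqref{eq:der}. The second is its mirror.

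In particular, the submodule $\fI_m$ is stable under $[V_{m-1},\cdot\,]$ and $[\,\cdot\,,V_{m+1}]$. So the sum over $m$ of the spaces $\cdots\otimes T(V_{m+1})\otimes\fI_m\otimes T(V_{m-1})\otimes\cdots$ is stable under left and right multiplication by the generators. It therefore equals $\fI$.
\end{proof}

Put $A=\hA(M)$ and $A[m]=\NB(V_m)$, and write $A_{\le m}$, $A_{>m}$, etc.\ for the subalgebras generated by the indicated levels. A product of generators whose levels weakly decrease is an \emph{ordered monomial}. Ordered monomials define a length filtration of $A$. By \eqref{eq:Leibniz},
\begin{equation}\label{eq:far}
[A_{<m},A_{>m}]=0,\qquad[A_{<m},V_m]\subset A_{<m},\qquad[V_m,A_{>m}]\subset A_{>m}.
\end{equation}

\begin{lemma}\label{lem:comm}\hfill
\begin{enumerate}[{\rm(a)}]
\item The operators $[x,\cdot\,]$ $(x\in V_{m-1})$ lower the length on $A_{\ge m}$, and their common kernel there is $A_{>m}$.
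\item We have $A_{>m}=\{z\in A\mid[V_p,z]=0\text{ for all }p<m\}$.
\item The only ideals of $A$ which are submodules are $0$ and $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality, the operators on $A[m]$ combine into a map $\partial\colon A[m]\to V_m\otimes A[m]$. Its kernel is $\bk$, by \eqref{eq:der}. By \eqref{eq:Leibniz} and \eqref{eq:nat}, the corresponding map on $A_{\ge m}=A_{>m}\otimes A[m]$ is $(c^{-1}\otimes\id)(\id\otimes\partial)$. This proves (a).

If $z$ is not a scalar and $r$ is the lowest level occurring in $z$, then $[V_{r-1},z]\ne0$ by (a). Together with \eqref{eq:far}, this proves (b). It also shows that a nonzero element of minimal length in an ideal as in (c) is a scalar.
\end{proof}

\subsection{Frames}
Let $\vph\colon A\to\bk$ be the projection along the nonconstant ordered monomials. It is a morphism of degree zero.

\begin{definition}
A \emph{frame} of $A$ is a family $F=(F_{i,m})_{i\in I,m\in\Z}$ of nonzero finite-dimensional homogeneous submodules with the properties below. We write $F_m=\sum_iF_{i,m}$ and $A_{\le m}(F)=\langle F_p\mid p\le m\rangle$.
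\begin{enumerate}[{\rm(F1)}]
\item The $F_{i,m}$ generate $A$.
\item The bracket is a perfect pairing $F_{i,m}\otimes F_{i,m+1}\to\bk$, and $[F_{i,m},F_{j,p}]=0$ in all other cases with $m<p$.
\item $\vph(F_m\,A_{\le m}(F))=0$ for all $m$.
\end{enumerate}
\end{definition}

Given (F2), condition (F3) says that $\vph$ vanishes on the nonconstant ordered monomials in $F$. The modules $M_{i,m}$ form the \emph{standard frame}.

\begin{theorem}\label{thm:recognition}
Let $F$ be a frame of $A$ and put $M^F=(F_{i,0})_{i\in I}$. Then the inclusions of the $F_{i,m}$ extend to an isomorphism $\hA(M^F)\to A$.
\end{theorem}

\begin{proof}
By (F1) and (F2) there is a surjection $\pi\colon\tA(M^F)\to A$. By Lemma~\ref{lem:comm}(c), both $\ker\pi$ and the ideal $\fI$ of $\tA(M^F)$ are maximal among the proper ideals which are submodules. By (F3), the form $\vph\pi$ is the projection to $\bk$ along the nonconstant ordered monomials. It therefore vanishes on $\fI$ as well as on $\ker\pi$. Hence $\fI+\ker\pi$ is proper, and $\fI=\ker\pi$.
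\end{proof}

From now on we apply the results above to any frame, writing $A[m](F)$, $A_{\ge m}(F)$, and so on. We have $\deg F_{i,m}=(-1)^m\al_i^F$ for some $\al_i^F\in\Z^I$. These elements generate $\Z^I$ by (F1), so they form a basis.

\section{Reflections}\label{sec:refl}

In this section we construct new frames from a given one and prove Theorem~\ref{thmA}. Fix a frame $F$ and a subset $J\subset I$ such that $F_{j,0}$ is simple for $j\notin J$.

\subsection{Adjoint powers}
Put $U_m=\sum_{i\in J}F_{i,m}$. For a fixed $j\notin J$, put $N_m=F_{j,m}$ and define submodules of $A[m](F)$ by
$$K^0_m=\oK^0_m=N_m,\qquad K^{n+1}_m=[U_m,K^n_m],\qquad\oK^{n+1}_m=[\oK^n_m,U_m].$$
We also put $K_m^{-1}=0$. The modules $K$ and $\oK$ are mirrors of each other.

\begin{lemma}\label{lem:K}\hfill
\begin{enumerate}[{\rm(a)}]
\item $[U_{m-1},K^n_m]=0$, and $\fs(K^n_m)\subset N_m\otimes U_m^{\otimes n}$.
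\item $[K^n_m,U_{m+1}]\subset K^{n-1}_m$. If $n\ge1$ and $0\ne z\in K^n_m$, then $[z,U_{m+1}]\ne0$.
\item If $K^n_{m+1}\ne0$, then $[K^n_m,K^n_{m+1}]=\bk$.
\item If $K^n_m\ne0$, then $\vph(K^n_m\oK^n_{m+1})\ne0$.
\item For fixed $n$, the modules $K^n_m$ and $\oK^n_m$ $(m\in\Z)$ are all zero or all nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use induction on $n$. For $x\in U_{m-1}$, $u\in U_m$ and $z\in K^n_m$, formula \eqref{eq:J0} gives $[x,[u,z]]=[[x,u],z]=0$, since $[x,u]$ is a scalar. Each word in $\fs(K^n_m)$ has exactly one factor from $N_m$. By \eqref{eq:der}, it must be the first factor.

(b) We have $[N_m,U_{m+1}]=0$. By \eqref{eq:J1},
$$[K^{n+1}_m,U_{m+1}]\subset[U_m,[K^n_m,U_{m+1}]]+K^n_m,$$
so the inclusion follows by induction. The second assertion follows from (a) and \eqref{eq:der}.

(c) Put $Z=K^n_{m+1}$. Since $[U_m,Z]=0$, repeated use of \eqref{eq:J0} gives
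$$[K^n_m,Z]=(\ad U_m)^n[N_m,Z].$$
By \eqref{eq:der}, the right side consists of the full contractions of $\fs(Z)\subset N_{m+1}\otimes U_{m+1}^{\otimes n}$. The pairings are perfect, so it equals $\bk$.

(d) Let $z\in K^n_m$ and $y_0,\dots,y_n\in F_{m+1}$. By (F3),
$$\vph(zy_0\cdots y_n)=[\cdots[z,y_0],\dots,y_n].$$
This is the contraction of $\fs(z)$ with $y_0\otimes\cdots\otimes y_n$. By (a), only the component in $U_{m+1}^{\otimes n}\otimes N_{m+1}$ contributes, and it detects every nonzero $z$. Now expand a bracket $[\cdots[x,u_1],\dots,u_n]\in\oK^n_{m+1}$ into words. Its component in $U_{m+1}^{\otimes n}\otimes N_{m+1}$ is $(-1)^n$ times a product of braidings applied to $x\otimes u_1\otimes\cdots\otimes u_n$. These components span, which proves (d).

(e) By (d) and its mirror, $K^n_m\ne0$ if and only if $\oK^n_{m+1}\ne0$. By (c) and its mirror, $K^n_{m+1}\ne0$ implies $K^n_m\ne0$, and $\oK^n_m\ne0$ implies $\oK^n_{m+1}\ne0$. These implications give (e).
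\end{proof}

\begin{lemma}\label{lem:top}
Suppose that $K^a_m\ne0=K^{a+1}_m$. Then $K^a_m$ is simple, and $[K^n_m,U_{m+1}]=K^{n-1}_m$ for $0\le n\le a$.
\end{lemma}

\begin{proof}
Let $Z^a$ be a nonzero submodule of $K^a_m$. Put $Z^{a+1}=0$ and $Z^{n-1}=[Z^n,U_{m+1}]$ for $n\le a$. By Lemma~\ref{lem:K}(b), $Z^n$ is a nonzero submodule of $K^n_m$ for $0\le n\le a$. Hence $Z^0=N_m$.

We claim that $[U_m,Z^n]\subset Z^{n+1}$. This holds for $n=a$. If it holds for $n$, then \eqref{eq:J1} gives
$$[U_m,Z^{n-1}]\subset[[U_m,Z^n],U_{m+1}]+Z^n\subset Z^n.$$
The claim follows by descending induction. Starting from $Z^0=N_m$, we get $Z^n=K^n_m$ for all $n\le a$. This proves both assertions.
\end{proof}

\subsection{The reflected frame}
We call $F$ \emph{$J$-finite} if $M^F$ is $J$-finite. In that case let $a_j$ be the largest $n$ with $K^n_m\ne0$. It does not depend on $m$, by Lemma~\ref{lem:K}(e). Define
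$$(T_JF)_{i,m}=F_{i,m+1}\quad(i\in J),\qquad(T_JF)_{j,m}=(\ad U_m)^{a_j}(F_{j,m})\quad(j\notin J).$$
We write $T_i$ for $T_{\{i\}}$.

\begin{proposition}\label{prop:TJ}
Let $F$ be $J$-finite.
\begin{enumerate}[{\rm(a)}]
\item $T_JF$ is a frame, its modules with index $j\notin J$ are simple, and
\begin{equation}\label{eq:filt}
A_{\le m}(T_JF)=\langle U_{m+1}\rangle\,A_{\le m}(F).
\end{equation}
\item $T_JF$ is $J$-finite. The operation $T_J$ is invertible, and its inverse is its mirror.
\item The frames $T_J^2F$ and $F$ have isomorphic tuples and the same degrees. For $j\notin J$ we have $\vph\bigl((T_J^2F)_{j,0}\,F_{j,1}\bigr)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $G=T_JF$. For $j\notin J$, the module $G_{j,m}$ is graded and simple by Lemma~\ref{lem:top}, hence homogeneous. The same lemma shows that $F_{j,m}\subset\langle G_{j,m},U_{m+1}\rangle$. This proves (F1). It also proves \eqref{eq:filt}, whose right side is a subalgebra by \eqref{eq:far}.

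We check (F2). Let $m<p$, $i\in J$ and $j,l\notin J$. Brackets between two modules indexed by $J$ are inherited from $F$. The bracket $[G_{i,m},G_{j,p}]$ vanishes in all three possible cases:
\begin{itemize}
\item for $p=m+1$, by the choice of $a_j$;
\item for $p=m+2$, by Lemma~\ref{lem:K}(a);
\item for $p>m+2$, by \eqref{eq:far}.
\end{itemize}
By \eqref{eq:far} we also have $[G_{j,m},G_{i,p}]=0$, and $[G_{j,m},G_{l,p}]=0$ for $p\ge m+2$. If $j\ne l$, then $U_m$ and $F_{j,m}$ have zero bracket with $G_{l,m+1}$. Hence $[G_{j,m},G_{l,m+1}]=0$ by \eqref{eq:Leibniz}. Finally, $[G_{j,m},G_{j,m+1}]=\bk$ by Lemma~\ref{lem:K}(c), and a nonzero pairing of simple modules is perfect.

For (F3), note first that $U_{m+1}A_{\le m}(G)\subset F_{m+1}A_{\le m+1}(F)$. Next, put $K_m=\sum_nK^n_m$. Lemma~\ref{lem:K}(b) and \eqref{eq:filt} give
$$G_{j,m}A_{\le m}(G)\subset\langle U_{m+1}\rangle\,K_m\,A_{\le m}(F).$$
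Both spaces on the right are spanned by nonconstant ordered monomials in $F$, so $\vph$ vanishes on them.

(b) By Lemma~\ref{lem:top}, the modules $\oK^n_m$ formed in the frame $G$ are the modules $K^{a_j-n}_m$ formed in $F$. By Lemma~\ref{lem:K}(e), $G$ is $J$-finite with the same integers $a_j$. The mirror of $T_J$ sends $G$ to $F$. The other composite is the identity by the mirror argument.

(c) The last assertion is Lemma~\ref{lem:K}(d) for the frame $G$. It shows that the simple module $(T_J^2F)_{j,0}$ is isomorphic to $F_{j,0}$ and has the same degree. For $i\in J$, the module $F_{i,2}$ is a double dual of $F_{i,0}$. It is isomorphic to $F_{i,0}$ because $\Y$ is braided.
\end{proof}

\begin{theorem}\label{thm:iff}
Theorem~\ref{thmA} holds.
\end{theorem}

\begin{proof}
If $M$ is $J$-finite, apply Proposition~\ref{prop:TJ} to the standard frame and then use Theorem~\ref{thm:recognition}.

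Conversely, assume (b). Let $G_{l,m}$ be the image of $M'_{l,m}$, and let $j\notin J$. For $p\le-2$ we have $[G_{l,p},M_{j,0}]=0$ for all $l$. Indeed, $G_{l,p}$ either lies in $A_{\le-2}$ or equals $M_{l,-1}$ with $l\in J$. Lemma~\ref{lem:comm}(b), applied in $\hA(M')$, gives $M_{j,0}\subset A_{\ge0}(G)$. Now $M_{J,0}=\sum_{i\in J}G_{i,-1}$, so $\ad M_{J,0}$ lowers the length on $A_{\ge0}(G)$ by Lemma~\ref{lem:comm}(a). Hence some power of it annihilates $M_{j,0}$.
\end{proof}

\section{Braid relations}\label{sec:braid}

In this section we order the set of frames and use the order to compare the two sides of a braid relation.

\subsection{An order on frames}
Write $F\le G$ if $A_{\le m}(F)\subset A_{\le m}(G)$ for all $m$. By Lemma~\ref{lem:comm}(b), its mirror and \eqref{eq:far}, this is equivalent to $A_{\ge m}(G)\subset A_{\ge m}(F)$ for all $m$. Let $F[1]$ be the frame with $F[1]_{i,m}=F_{i,m+1}$. By \eqref{eq:filt}, we have $F\le T_JF\le F[1]$. Put $Q^F_+=\sum_i\Z_{\ge0}\,\al^F_i$.

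\begin{lemma}\label{lem:order}\hfill
\begin{enumerate}[{\rm(a)}]
\item If $F\le G\le F$, then $F$ and $G$ differ by a permutation of $I$.
\item Let $F\le G\le F[1]$ and $l\in I$. Then one of the following holds:
\begin{itemize}
\item $\al^G_l\in Q^F_+$, and $G_{l,m}\subset A[m](F)$ for all $m$;
\item $\al^G_l\in-Q^F_+$, and $G_{l,m}\subset A[m+1](F)$ for all $m$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algebras $A[m]=A_{\le m}\cap A_{\ge m}$ are the same for both frames. Hence $Q^F_+=Q^G_+$, and the two bases agree up to order. It remains to note that $F_{i,m}$ is the component of $A[m](F)$ of degree $(-1)^m\al_i^F$.

(b) Let $z\in G_{l,m}$. Then $z\in A_{\ge m}(F)\cap A_{\le m+1}(F)$. Write $z=z'+z''$, where $z'\in A[m](F)$ and $z''\in F_{m+1}A[m+1](F)A[m](F)$. The operators $[x,\cdot\,]$ with $x\in F_{m-1}$ preserve both summands. On the other hand, \eqref{eq:far} gives
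$$[x,z]\in[A_{\le m-1}(G),G_m]\subset A_{\le m-1}(G)\subset A_{\le m}(F).$$
Hence $[x,z'']=0$ for all such $x$, and $z''\in A[m+1](F)$ by Lemma~\ref{lem:comm}(a). The degrees in $A[m](F)$ and in $A[m+1](F)$ lie in the opposite cones $(-1)^mQ^F_+$ and $(-1)^{m+1}Q^F_+$. Since $z$ has the nonzero degree $(-1)^m\al_l^G$, the assertion follows.
\end{proof}

\subsection{The braid groupoid}\label{ssec:groupoid}
For the rest of the paper, all $M_i$ are simple. We fix $S\subset I$ and assume that every sequence of reflections $R_i$ $(i\in S)$ of $M$ is defined. The tuple of $T_iF$ is $R_i(M^F)$. So, by Proposition~\ref{prop:TJ}, every word in the $T_i^{\pm1}$ $(i\in S)$ can be applied to the standard frame. Below, $F$ denotes a frame obtained in this way.

The tuple $(M_i)_{i\in S}$ defines a Cartan graph \cite[Chapter 14]{HS20}. Passing from $F$ to $T_i^{\pm1}F$ changes the basis $(\al_l^F)_{l\in S}$ of $\Z^S$ by the $i$-th simple reflection of this graph. We use the following facts on Cartan graphs, from \cite{HY}, \cite[Chapter 9]{HS20} and \cite{CMW}.
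\begin{enumerate}[{\rm(W1)}]
\item The cones $C(F)=\{\lambda\in(\R^S)^*\mid\lambda(\al_i^F)>0\text{ for }i\in S\}$ are the chambers of a locally finite hyperplane arrangement in an open convex cone $\Omega$. The labelled basis $(\al_i^F)_{i\in S}$ depends only on $C=C(F)$. The chamber $Cs_i=C(T_i^{\pm1}F)$ lies across the $i$-th wall of $C$.
\item For $i\ne j$ in $S$, let $h=h_{i,j}(C)\in\{2,3,\dots,\infty\}$ be the number of hyperplanes which contain the face $\al_i^F=\al_j^F=0$. It is finite exactly when this face meets $\Omega$. The roots $\beta_t$ crossed by the alternating gallery $C,Cs_i,Cs_is_j,\dots$ lie in $\Z_{\ge0}\al_i^F+\Z_{\ge0}\al_j^F$ for $t\le h$. If $h<\infty$, then $\beta_1=\al_i^F$ and $\beta_h=\al_j^F$, and the two alternating galleries of length $h$ end in the same chamber.
\item The braid relations below, together with the relations $\sigma_i\sigma_i=1$, make every closed gallery trivial.
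\end{enumerate}

The \emph{braid groupoid} $\Br$ is generated by arrows $\sigma_i\colon C\to Cs_i$, subject to the relations
$$\underbrace{\sigma_i\sigma_j\sigma_i\cdots}_{h}=\underbrace{\sigma_j\sigma_i\sigma_j\cdots}_{h}$$
at each chamber $C$ with $h=h_{i,j}(C)<\infty$. Paths are read from left to right. Let $\Br^+$ be the category with the same presentation. Its morphisms are the \emph{positive braids}. We put $F\sigma_i^{\pm1}=T_i^{\pm1}F$.

\subsection{Rank two}
Let $J=\{i,j\}\subset S$ and $h=h_{i,j}(C(F))$. Let $F^t$ be the result of applying to $F$ the alternating word $\sigma_i\sigma_j\cdots$ of length $t$. Put
$$B_m=\langle A_{\le m}(F),F_{i,m+1},F_{j,m+1}\rangle.$$

\begin{theorem}\label{thm:braid}
We have $A_{\le m}(F^t)\subset B_m$ for all $m$ and all finite $t\le h$. If $h<\infty$, then
$$F\,\underbrace{\sigma_i\sigma_j\sigma_i\cdots}_{h}=F\,\underbrace{\sigma_j\sigma_i\sigma_j\cdots}_{h}.$$
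In that case $F$ is $J$-finite, and this frame equals $T_JF$ up to interchanging the labels $i$ and $j$.
\end{theorem}

\begin{proof}
Suppose that the inclusion holds for $t-1$, where $t\le h$. Then $F\le F^{t-1}\le F[1]$. Let $l$ be the $t$-th letter of the alternating word. The module $F^{t-1}_{l,m+1}$ has degree $(-1)^{m+1}\beta_t$. By (W2) and Lemma~\ref{lem:order}(b), it lies in $A[m+1](F)$, and by its degree it lies in $\langle F_{i,m+1},F_{j,m+1}\rangle$. Now \eqref{eq:filt} gives the inclusion for $t$.

Let $h<\infty$. For $t=1$ and $t=h$, the module just considered is a nonzero submodule of $F_{i,m+1}$ and of $F_{j,m+1}$, respectively. These are simple, so $A_{\le m}(F^h)=B_m$. This description is symmetric in $i$ and $j$. By Lemma~\ref{lem:order}(a), the two sides of the braid relation therefore agree up to a permutation of $I$. They have the same degrees at the indices in $S$, by (W1) and (W2). At each index $l\notin J$, both degrees lie in $\al^F_l+\Z\al^F_i+\Z\al^F_j$. So the permutation is trivial.

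The degrees of $F^h$ at $i$ and $j$ are $-\al_i^F$ and $-\al_j^F$ in some order. By Lemma~\ref{lem:order}(b), the corresponding modules of level $m$ are $F_{i,m+1}$ and $F_{j,m+1}$, while $F^h_{l,m}\subset A[m](F)$ for $l\notin J$. Theorem~\ref{thm:iff} shows that $F$ is $J$-finite. Finally, $A_{\le m}(T_JF)=B_m$ by \eqref{eq:filt}, and Lemma~\ref{lem:order}(a) applies again.
\end{proof}

Thus the frame $Fg$ is well defined for each morphism $g$ of $\Br$ starting at $C(F)$. If $g$ is a loop, then $Fg$ and $F$ have isomorphic tuples and the same degrees, by (W3) and Proposition~\ref{prop:TJ}(c).

\section{Braid groupoid action}\label{sec:action}

In this section $\bk$ is algebraically closed. We lift the action on frames to an action by algebra isomorphisms.

\subsection{A central extension}
Let $F^\circ$ be the standard frame, $C_0=C(F^\circ)$ and $P=\Br(C_0,C_0)$. By Theorem~\ref{thm:recognition}, for every $g\in P$ there is an automorphism $\theta$ of $A$ with $\theta F^\circ=F^\circ g$. It preserves the grading, and it preserves $\vph$ by (F3). Such automorphisms commute with the operations $T_J$ on frames.

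By Schur's lemma, the automorphisms fixing $F^\circ$ form the torus $\mathbb G=(\bk^\times)^I$, acting through the grading. Hence the pairs $(g,\theta)$ form a central extension
\begin{equation}\label{eq:ext}
1\longrightarrow\mathbb G\longrightarrow\widetilde P\longrightarrow P\longrightarrow1.
\end{equation}
We will prove that it splits.

Fix a frame $F$. Let $p_{l,m}\colon A\to F_{l,m}$ be the projection along all other ordered monomials. For an automorphism $\theta$ preserving the grading and $\vph$, let $\kappa_{l,m}(\theta)$ be the scalar by which $p_{l,m}\theta$ acts on $F_{l,m}$.

\begin{lemma}\label{lem:kappa}\hfill
\begin{enumerate}[{\rm(a)}]
\item For $x\in F_{l,m}$ and $y\in F_{l,m+1}$,
$$\vph(\theta(x)\,y)=\kappa_{l,m}(\theta)[x,y],\qquad\vph(x\,\theta(y))=\kappa_{l,m+1}(\theta)[x,y].$$
\item $\kappa_{l,m+2}(\theta)=\kappa_{l,m}(\theta)$.
\item If $F\le\theta F$ and $F\le\theta'F$, then $\kappa_{l,0}(\theta\theta')=\kappa_{l,0}(\theta)\kappa_{l,0}(\theta')$.
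\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z$ be an ordered monomial. To order $xz$, move $x$ to the right past all letters of level greater than $m$. A constant term can arise only if $z\in F_{l,m+1}$. So $\vph(xz)=[x,p_{l,m+1}z]$. The mirror statement is $\vph(zy)=[p_{l,m}z,y]$.

(b) Since $\vph(\theta(x)y)=\vph(x\theta^{-1}(y))$, part (a) gives $\kappa_{l,m}(\theta)=\kappa_{l,m+1}(\theta^{-1})$. Apply this twice.

(c) Let $x\in F_{l,0}$ and $y\in F_{l,1}$. Then $\theta'(x)\in A_{\ge0}(F)$. Also $\theta^{-1}(y)\in A_{\le1}(F)$, because $\theta^{-1}F\le F$. The component of degree $\al_l^F$ in $A[0](F)$ is $F_{l,0}$. Therefore
$$\theta'(x)=\kappa_{l,0}(\theta')x+z,\qquad z\in\sum_{m\ge1}F_mA_{\le m}(F).$$
By (F3), $\vph(z\,\theta^{-1}(y))=0$. Hence $\vph(\theta\theta'(x)\,y)=\kappa_{l,0}(\theta')\vph(\theta(x)\,y)$, and (a) applies.
\end{proof}

If $h=h_{i,j}(C(F))<\infty$, the alternating loop $\omega$ of length $2h$ is called the \emph{full twist}. The braid relations imply that full twists commute with paths in $\sigma_i^{\pm1},\sigma_j^{\pm1}$. By Theorem~\ref{thm:braid}, we have $F\omega=T_J^2F$ with $J=\{i,j\}$. The labels match because both frames have the degrees of $F$.

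\begin{proposition}\label{prop:commute}
Let $\tau$ and $\zeta$ be automorphisms with $\tau F=F\sigma_i^2$ and $\zeta F=F\omega$. Then $\tau\zeta=\zeta\tau$.
\end{proposition}

\begin{proof}
Both products send $F$ to $F\sigma_i^2\omega$. So $\tau\zeta=\zeta\tau t$, where $t$ acts on $F_{l,m}$ by $t_l^{(-1)^m}$ for some scalars $t_l$. By Proposition~\ref{prop:TJ}(c) and Lemma~\ref{lem:kappa}(a), we have $\kappa_{l,0}(\tau)\ne0$ for $l\ne i$, and $\kappa_{l,0}(\zeta)\ne0$ for $l\notin J$. We show that each $t_l$ equals $1$.

\smallskip\noindent
\emph{Case 1: $l\notin J$.} Lemma~\ref{lem:kappa}(c) gives $\kappa_{l,0}(\tau)\kappa_{l,0}(\zeta)=t_l\,\kappa_{l,0}(\zeta)\kappa_{l,0}(\tau)$. So $t_l=1$.

\smallskip\noindent
\emph{Case 2: $l=j$.} We have $\zeta F_{j,m}=F_{j,m+2}$. Lemma~\ref{lem:kappa}(a) and (b) give
$$t_j\,\kappa_{j,0}(\tau)=\kappa_{j,0}(\zeta^{-1}\tau\zeta)=\kappa_{j,2}(\tau)=\kappa_{j,0}(\tau).$$
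So $t_j=1$.

\smallskip\noindent
\emph{Case 3: $l=i$.} Both $\tau$ and $\zeta$ map $F_{i,m}$ onto $F_{i,m+2}$. So $\tau=\lambda_m\zeta$ on $F_{i,m}$ for some scalars $\lambda_m$. Both maps preserve brackets, so $\lambda_m\lambda_{m+1}=1$, and thus $\lambda_2=\lambda_0$. On $F_{i,0}$ we obtain $\tau\zeta=\lambda_2\zeta^2=\lambda_0\zeta^2=\zeta\tau$.
\end{proof}

\subsection{Splitting the extension}
Let $X$ be the complement of the complexified hyperplanes in the convex open set $\Omega+\sqrt{-1}\,\Omega$. Salvetti's theorem, in the form given for open convex cones in \cite[Section 3]{Pa}, identifies $\Br$ with the fundamental groupoid of $X$ based at the chambers. In particular $P=\pi_1(X)$.

A \emph{local piece} of $X$ is its intersection with a small ball around a generic point of a flat of codimension two. If $h$ hyperplanes contain the flat, then the piece is homotopy equivalent to
$$\C^\times\times(\mathbb P^1\setminus\{h\text{ points}\}).$$
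The generic points of a flat form a connected set, so we may centre the ball over a face of a chamber. The fundamental group of the piece is the product of the infinite cyclic group generated by the full twist and a free group. It is generated by the loops $w\sigma_l^2w^{-1}$, where $l\in\{i,j\}$ and $w$ is a path in $\sigma_i^{\pm1},\sigma_j^{\pm1}$.

The next lemma is a case of Brieskorn's lemma \cite{Bri}, adapted to convex sets.

\begin{lemma}\label{lem:Brieskorn}
The group $H_2(X,\Z)$ is generated by classes supported in local pieces.
\end{lemma}

\begin{proof}
Cycles are compact. So it suffices to treat finitely many hyperplanes in a convex open set, and we use induction on their number. Let $X'$ be the complement obtained by forgetting one hyperplane $H$. The Gysin sequence
$$H_1(X'\cap H)\longrightarrow H_2(X)\longrightarrow H_2(X')$$
is exact. Since $H$ meets the ambient set in a convex set, the first group is generated by small circles around flats of codimension two. Their images are tori in local pieces of $X$.

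By induction, $H_2(X')$ is generated by classes in local pieces. We may centre these pieces at points which are generic for the whole arrangement. Each such class lifts to the corresponding piece of $X$, because removing a further point from a punctured $\mathbb P^1$ induces a surjection on homology.
\end{proof}

\begin{theorem}\label{thm:action}
The extension \eqref{eq:ext} splits, and Theorem~\ref{thmB} holds.
\end{theorem}

\begin{proof}
Pull the extension back to the fundamental group of a local piece. By Proposition~\ref{prop:commute}, applied to the frames $Fw$, a lift of the full twist commutes with the lifts of all the generators $w\sigma_l^2w^{-1}$. Since the group is the product of $\langle\omega\rangle$ and a free group, the pulled-back extension splits.

The map $H^2(P,\mathbb G)\to H^2(X,\mathbb G)$ is injective. As $\mathbb G$ is divisible, we have $H^2(X,\mathbb G)=\operatorname{Hom}(H_2(X,\Z),\mathbb G)$. Lemma~\ref{lem:Brieskorn} now shows that the class of \eqref{eq:ext} is zero. Choose a splitting $g\mapsto\theta_g$.

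For each chamber $C$ choose a morphism $g_C\colon C_0\to C$, with $g_{C_0}=1$. Let $M^C$ be the tuple of the frame $F^\circ g_C$, and let $\iota_C\colon\hA(M^C)\to A$ be the isomorphism of Theorem~\ref{thm:recognition}. For $g\colon C\to C'$ put
$$\TT_g=\iota_C^{-1}\circ\theta_{g_C\,g\,g_{C'}^{-1}}\circ\iota_{C'}\colon\hA(M^{C'})\longrightarrow\hA(M^C).$$
Then $\TT_{gg'}=\TT_g\TT_{g'}$. Moreover, $\iota_C\TT_g$ sends the standard frame of $\hA(M^{C'})$ to $F^\circ g_Cg$. For $g=\sigma_i$ this is \eqref{eq:refl}.
\end{proof}

\section{PBW decompositions and faithfulness}\label{sec:faithful}

In this section we prove Theorem~\ref{thmC}. We state the results for frames, so they hold over any field.

\begin{proposition}\label{prop:PBW}
Let $b=\sigma_{i_1}\cdots\sigma_{i_r}$ start at $C(F)$, and put $E_t=(F\sigma_{i_1}\cdots\sigma_{i_{t-1}})_{i_t,0}$. Then multiplication gives a bijection
$$\NB(E_r)\otimes\cdots\otimes\NB(E_1)\longrightarrow A_{\ge0}(F)\cap A_{<0}(Fb).$$
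\end{proposition}

\begin{proof}
By \eqref{eq:filt} and Proposition~\ref{prop:ordered}, applied $r$ times, multiplication identifies
$$\NB(E_r)\otimes\cdots\otimes\NB(E_1)\otimes A_{<0}(F)$$
with $A_{<0}(Fb)$. Each $E_t$ lies in $A_{\ge0}(F)$, because $F\le F\sigma_{i_1}\cdots\sigma_{i_{t-1}}$. Now use $A\simeq A_{\ge0}(F)\otimes A_{<0}(F)$.
\end{proof}

\begin{theorem}\label{thm:faithful}\hfill
\begin{enumerate}[{\rm(a)}]
\item Let $b$ and $b'$ be positive braids starting at $C(F)$. Then $Fb\le Fb'$ if and only if $b$ is a left divisor of $b'$ in $\Br^+$. In particular, $Fb=Fb'$ implies $b=b'$.
\item Suppose that there are finitely many chambers. If a loop $g$ satisfies $Fg=F$, then $g=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A left divisor gives a smaller frame, by \eqref{eq:filt}. For the converse, it suffices to treat $b=\sigma_i$, since the letters of $b$ can then be removed one at a time. We use induction on the length $r$ of $b'$, for all frames at once.

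The case $r=0$ cannot occur, because $F_{i,1}\not\subset A_{\le0}(F)$. So write $b'=\sigma_jb_1$. We may assume that $j\ne i$. Then $Fb'$ lies above both $F\sigma_i$ and $F\sigma_j$, so $A_{\le m}(Fb')\supset B_m$ for all $m$.

Let $w_t=\sigma_j\sigma_i\cdots$ be the alternating word of length $t$, and put $h=h_{i,j}(C(F))$. Theorem~\ref{thm:braid} gives $Fw_t\le Fb'$ for all finite $t\le h$. Suppose that $b'=w_tb_t$ with $1\le t<h$. The induction hypothesis, applied to the frame $Fw_t$ and the shorter braid $b_t$, shows that $w_{t+1}$ divides $b'$. Hence $h\le r$ and $w_h$ divides $b'$. By the braid relation, $\sigma_i$ divides $b'$.

(b) The arrangement is now a finite simplicial arrangement. By Deligne's theorem \cite{De}, every morphism of $\Br$ has the form $b'b^{-1}$ with $b$ and $b'$ positive. If $g=b'b^{-1}$ is a loop, then $b$ and $b'$ start at the same chamber. If it fixes $F$, then $Fb'=Fb$, so $b=b'$ by (a).
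\end{proof}

Since $\TT_b$ sends the standard frame to $F^\circ b$, this completes the proof of Theorem~\ref{thmC}.

\section{Examples}\label{sec:ex}

We end by writing out the diagonal case. Let $(q_{ij})_{i,j\in I}$ be any matrix with entries in $\bk^\times$. Realize it on one-dimensional Yetter--Drinfeld modules $M_i=\bk y_i$ over the group algebra of $\Z^I$. Then $\hA(M)$ is defined by \eqref{eq:boson} together with the Nichols relations in each level. The tuple is $\{i\}$-finite exactly when, for each $j\ne i$, there is $n\ge0$ with
$$(1+q_{ii}+\cdots+q_{ii}^n)(1-q_{ii}^nq_{ij}q_{ji})=0$$
(see \cite{H06}). Let $a$ be the least such $n$. Then $\TT_i$ sends the generator with index $(j,m)$ to a nonzero multiple of
\begin{equation}\label{eq:diag}
\sum_{s=0}^a(-1)^s\,q_{ij}^s\,q_{ii}^{s(s-1)/2}\binom as_{\!q_{ii}}\,y_{i,m}^{a-s}\,y_{j,m}\,y_{i,m}^s.
\end{equation}

\begin{example}\label{ex:KM}
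Let $q_{ij}=q^{-(\al_i,\al_j)}$ for a symmetrizable Cartan matrix and an indeterminate $q$. The Nichols relations are the quantum Serre relations \cite{Lus}. All reflected tuples have the same matrix $(q_{ij})$, and $a=-c_{i,j}$. With $q_i=q^{(\al_i,\al_i)/2}$ and the usual divided powers, \eqref{eq:diag} is proportional to
$$\sum_s(-1)^sq_i^s\,y_{i,m}^{(a-s)}\,y_{j,m}\,y_{i,m}^{(s)}.$$
This is the formula of \cite[Theorem D]{JLO} up to a scalar. Our boson relations follow the convention of \cite{KKOP21}; those displayed in \cite{JLO} have $q^{-1}$ in place of $q$.
\end{example}

\begin{example}
Let $\xi$ be a primitive twelfth root of unity, and take $q_{11}=\xi^4$, $q_{22}=\xi^8$ and $q_{12}q_{21}=\xi^9$. Along the alternating gallery, the integers $a$ are $2,1,3,1,2$. The roots crossed are
$$\al_1,\quad2\al_1+\al_2,\quad\al_1+\al_2,\quad\al_1+2\al_2,\quad\al_2.$$
So $\Br$ acts faithfully, with the relation $\TT_1\TT_2\TT_1\TT_2\TT_1=\TT_2\TT_1\TT_2\TT_1\TT_2$. Braid relations of length five do not occur for Kac--Moody algebras.
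\end{example}

More generally, Theorems~\ref{thmB} and~\ref{thmC} give a faithful action for every entry in the classification of finite root systems of diagonal type \cite{H09}, which includes the super types. The same holds for the Nichols algebras over non-abelian groups classified in \cite{HV}.

\end{document}
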